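\documentclass[12pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\CQ}{\mathcal{Q}}
\newcommand{\CP}{\mathcal{P}}
\newcommand{\CR}{\mathcal{R}}
\newcommand{\CN}{\mathcal{N}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}

\title{On the exact slicing dependence of scalar averaging and
backreaction in relativistic cosmology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The averaged Einstein equations of Heinesen, Mourier and Buchert (2019) are
covariant, but their terms depend on the slice over which one averages. So far
this dependence has been bounded rather than determined. We give an exact
formula for it. For any window function and scalar that depend on the event and
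on the normal to the slice, the supremum of the integral over smooth space-like
slices equals the infimum of the charge of the conserved currents that dominate
the integrand. No smallness, sign or convexity condition is needed. This yields
the exact extreme values of the averaged expansion rate, density, curvature and
dynamical backreaction, and the exact lower limits of the kinematical
backreaction and of the acceleration, for general fluids and volume measures.
For small tilts we obtain the sharp leading coefficient of the slicing
dependence of every term, in both directions, as an optimal transport cost. For
Lagrangian integrals compared at equal mean time, the first-order dependence is
set by the homogeneity scale, and the size of the domain enters only at second
order. An exact dust solution shows that both contributions occur.
\end{abstract}

\noindent{\it Keywords\/}: general relativity---foliations---conserved
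currents---backreaction

\section{Introduction}

Spatial averaging turns the scalar parts of Einstein's equations into
Friedmann-like equations with backreaction terms \cite{B00,B01}. Before a
physical meaning is attached to these terms, two questions must be answered:
\begin{itemize}
\item[(i)] Do they depend on the coordinates? They do not. Extending the window
function of Gasperini, Marozzi and Veneziano \cite{GMV}, Heinesen, Mourier and
Buchert \cite{HMB} wrote the averaged equations covariantly for arbitrary
fluids, foliations and volume measures, including those of \cite{BMR18,BMR20}.
\item[(ii)] How much do they depend on the slicing? This was left open in
\cite{HMB}. The dependence was argued to be weak for fluid-intrinsic averages in
\cite{BMR18}, while a substantial dependence was found for other prescriptions
in \cite{Adamek,Verweg}.
\end{itemize}
The most complete treatment of (ii) that we know is that of Mourier and Heinesen
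\cite{MH}. They showed that a slicing-independent integral requires a conserved
current. They also bounded finite changes, for small relative tilts and for
proper-time foliations, by first estimating the time separation of two slices.
Their small-tilt bounds apply to backreaction terms when the slicings are
geodesic.

Here we replace such bounds by an equality. Conserved currents turn out to
determine the slicing dependence even when it does not vanish: every valid bound
on an average follows, to any desired accuracy, from a pointwise inequality for
a conserved current. We then apply this to the terms of the averaged Einstein
equations and extract explicit estimates.

The method has precedents. For the Riemannian volume itself, our formula is a
version of the Lorentzian min flow--max cut theorem of Headrick and Hubeny
\cite{HH}; see \cite{CCP} for weighted volumes. In the calculus of variations,
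duality with divergence-free fields was developed in \cite{BF}. Korda and
Rios-Zertuche \cite{KR} decomposed the dual measures into Lipschitz graphs, and
Fantuzzi and Tobasco \cite{FT} proved the associated minimax identity. We use
these ideas, together with the classical relaxation by oscillations
\cite{Dacorogna}. For a maximization, the exactness results of \cite{BF,KR}
require concavity in the slope, and without it constraints can open a gap
\cite{KR}. Riemannian averages lead to integrands of both signs, which are
neither concave nor convex. We show that the causal constraint opens no gap even
then, with smooth currents and smooth, strictly space-like slices.

Section~\ref{sec:scheme} defines the slices and the averages.
Section~\ref{sec:dual} proves the duality formula and characterizes the window
functions that are stable under small displacements.
Section~\ref{sec:Einstein} treats the averaged Einstein equations and gives the
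explicit estimates. Section~\ref{sec:concl} summarizes the results and their
limits, and an approximation lemma is proved in the appendix.

\section{The averaging scheme}
\label{sec:scheme}

\subsection{The admissible slices}

Space-time is smooth, with signature $(-+++)$. Let $\bm u$ be a smooth
future-directed unit time-like field, with any acceleration and vorticity. We
consider a tube of its flow lines,
\[
\Omega=[t_-,t_+]\times D .
\]
Here $D$ is a compact connected $3$-manifold with smooth, possibly empty,
boundary, and $\partial_t$ is a positive multiple of $\bm u$. The level sets of
$t$ form a space-like \emph{reference foliation}. We fix on $D$ an auxiliary
Riemannian metric $h$ and a smooth positive probability measure $m$. The symbol
$\dv$ denotes the divergence on $D$ with respect to $m$, and the space-time
volume element is written $j\,\dd t\,\dd m$.

Tilts are measured against a smooth future-directed unit time-like field
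$\bm U$, for instance $\bm u$ or the reference normal. Fix $0<v\le1$. At an
event $z=(t,x)$, the hyperplanes with speed at most $v$ relative to $\bm U$ are
described by the cone of covectors
\[
\CN_z=\{\xi:\ |\xi|_U\le v\,\xi_\mu U^\mu\},
\]
where $|\xi|_U$ is the norm of the restriction of $\xi$ to the rest space of
$\bm U$. Since $\partial_t$ is time-like, the set of slopes
\[
K(z)=\{y\in T_x^*D:\ \dd t-y\in\CN_z\}
\]
is a solid ellipsoid that depends smoothly on $z$. We assume that $0$ lies in
its interior. This is automatic if $v=1$ or if $\bm U$ is the reference normal.
Let $k(z,y)$ be the positively homogeneous convex function of $y$ with
$K(z)=\{k\le1\}$. The set $Z=\{(z,y):k\le1\}$ is compact.

A \emph{slice} is the graph $t=f(x)$ of a smooth function $f:D\to(t_-,t_+)$ with
$k(f(x),x,\dd f)<1$ everywhere. For $v=1$ this admits every smooth space-like
section of the tube between its two ends.

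\subsection{Averages of scalars}

The window function of \cite{HMB} is
$W=V^\mu\nabla_\mu A\;\delta(A_0-A)\,\mathcal H(B_0-B)$. The scalar $A$ selects
the slice, the step function selects the tube, and the time-like vector $\bm V$
fixes the volume measure. We allow both $\bm V$ and the averaged scalar $S$ to
depend on the event and on the unit normal $\bm n$ of the slice. Integration
against $W$ gives
\begin{equation}\label{eq:I}
I[f]=\int_D L(f(x),x,\dd f)\,\dd m,\qquad L(z,y)=j(z)\,w(z,\dd t-y),
\end{equation}
with $w(z,\xi)=S\,V^\mu\xi_\mu$. In what follows $w$ may be any continuous
function on the cones $\CN_z$ that is positively homogeneous of degree one.

We write $I(S)$ when the scalar is to be displayed, and $\av S=I(S)/I(1)$.
Whenever averages are taken, $S$ is continuous and $V^\mu\xi_\mu$ is continuous
and positive on $\CN_z\setminus\{0\}$. The volume $I(1)$ is then bounded below
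by a positive constant.

\subsection{Examples of window functions}

\paragraph{Lagrangian and mass-weighted averages:} For $\bm V=\bm u$, or
$\bm V=\varrho\bm u$ with $\varrho$ the rest mass density, and for $S$
independent of $\bm n$, the integrand $L$ does not depend on $y$.

\paragraph{Flux windows:} More generally, if $\bm V$ and $S$ are independent of
$\bm n$, then $L$ is affine in $y$.

\paragraph{Riemannian averages:} For $\bm V=\bm n$ one has
$w=S\,(-\xi^\mu\xi_\mu)^{1/2}$, and averages require $v<1$. For $S$ independent
of $\bm n$, the integrand is concave in $y$ where $S>0$ and convex where $S<0$.
Bounding an average means bounding $I(S-\lambda)$, so both signs generally occur.

\section{The duality between slices and conserved currents}
\label{sec:dual}

\subsection{General formulation}

A \emph{conserved current} is a smooth vector field $\bm C$ on $\Omega$ that is
tangent to $[t_-,t_+]\times\partial D$ and satisfies $\nabla_\mu C^\mu=0$. Its
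flux is the same through all slices, and is called its charge $q(\bm C)$. We say
that $\bm C$ \emph{dominates} $w$ on $F\subset\Omega$ if
\[
C^\mu\xi_\mu\ge w(z,\xi)\qquad\text{for all } z\in F,\ \xi\in\CN_z .
\]

We consider two classes of slices.
\begin{itemize}
\item[(a)] All slices. In this case we put $F=\Omega$.
\item[(b)] The slices through a given event $e=(t_e,x_e)$, with $t_-<t_e<t_+$.
In this case $F$ is any closed set that contains these slices and meets the flow
line of $e$ only at $e$. The closure of their union is such a set, because the
slices are uniformly Lipschitz.
\end{itemize}

\begin{theorem}\label{thm:main}
For either class and every continuous homogeneous $w$,
\begin{equation}\label{eq:dual}
\sup_f I[f]=\inf\{\,q(\bm C):\ \bm C\text{ is conserved and dominates $w$ on }F\,\}.
\end{equation}
\end{theorem}

The infimum of $I$ follows on replacing $w$ by $-w$. For
$w=(-\xi^\mu\xi_\mu)^{1/2}$ and $v=1$, domination says that $\bm C$ is
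future-directed and time-like with norm at least one, which is the condition of
\cite{HH}.

Let $\hat L(z,\cdot)$ be the least concave function above $L(z,\cdot)$ on
$K(z)$, and let $\hat I$ be the functional \eqref{eq:I} with $\hat L$ in place
of $L$. The following lemma is proved in the appendix.

\begin{lemma}\label{lem:approx}
Let $f:D\to(t_-,t_+)$ be Lipschitz, with
$\operatorname{ess\,sup}k(f,x,\dd f)<1$. Then there are slices $f_i$ that
converge uniformly to $f$ and satisfy $\liminf I[f_i]\ge\hat I[f]$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Integrating the domination inequality over a slice gives $I[f]\le q(\bm C)$. We
prove the reverse inequality in \eqref{eq:dual}, first for class (a).

\smallskip\noindent\emph{Step 1: a measure on $Z$.}
Let $b\in C^\infty(D)$, and let $X(t,x)$ be a smooth time-dependent vector field
on $D$ that vanishes near $\partial D$. The current
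\[
jC^t=b+\dv X,\qquad jC^i=-\partial_tX^i
\]
is conserved and has charge $\int b\,\dd m$. For $\xi=\dd t-y$, the quantity
$jC^\mu\xi_\mu$ equals
\[
\ell_{b,X}(t,x,y)=b+\dv X+y\cdot\partial_tX .
\]
For a continuous function $G$ on $Z$, define
$\Pi(G)=\inf\{\int b\,\dd m:\ \ell_{b,X}\ge G\text{ on }Z\}$. It is enough to
show that $\Pi(L)\le\sup I$.

The functional $\Pi$ is sublinear, and $\min G\le\Pi(G)\le\max G$. The lower
bound follows by integrating over a reference slice, and the upper bound by
taking $b$ constant and $X=0$. The Hahn--Banach theorem gives a linear
functional $\mu\le\Pi$ with $\mu(L)=\Pi(L)$. Since $\mu(G)\le\max G$ for all
$G$, it is a probability measure on $Z$. Applying $\mu\le\Pi$ to
$\pm\ell_{b,X}$ gives
\begin{equation}\label{eq:mu}
\int\ell_{b,X}\,\dd\mu=\int_Db\,\dd m\qquad\text{for all }b,X .
\end{equation}
In particular, the marginal of $\mu$ on $D$ is $m$.

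\smallskip\noindent\emph{Step 2: moving the measure inside the cones.}
By smoothness, homogeneity and compactness, there is a constant $\beta_0$ with
$|\partial_t\ln k|\le\beta_0$ for $y\ne0$. Put $\beta=2\beta_0+1$, fix
$t_*\in(t_-,t_+)$, and define
\begin{equation}\label{eq:psi}
\psi(t)=t-\eta\sinh\beta(t-t_*)+\theta,\qquad|\theta|\le c_0\eta,
\end{equation}
where $2c_0=\min\{1,\sinh\beta(t_+-t_*),\sinh\beta(t_*-t_-)\}$. For small
$\eta>0$, the map $\psi$ is increasing and sends $[t_-,t_+]$ into $(t_-,t_+)$.
Its action on slopes is $\Psi(t,x,y)=(\psi(t),x,\psi'(t)y)$. We have
\[
\psi'\le e^{-\eta\beta\cosh\beta(t-t_*)},\qquad
|\psi(t)-t|\le2\eta\cosh\beta(t-t_*),
\]
and therefore
\begin{equation}\label{eq:margin}
k\circ\Psi\le\psi'\,e^{\beta_0|\psi(t)-t|}\,k\le e^{-\eta}k .
\end{equation}
Moreover $\ell_{b,X}\circ\Psi=\ell_{b,\tilde X}$ with
$\tilde X(t,x)=X(\psi(t),x)$. Hence the image of $\mu$ under $\Psi$ again
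satisfies \eqref{eq:mu}.

Let $\bar\mu$ be the average of these images over $\theta$, uniformly
distributed in $[-c_0\eta,c_0\eta]$. Let $\mu_0$ be the normalization of
$\dd t\,\dd m$, placed on $\{y=0\}$; it also satisfies \eqref{eq:mu}. Put
$\nu=(1-\eta)\bar\mu+\eta\mu_0$. This measure satisfies \eqref{eq:mu}, is
supported in $\{k\le e^{-\eta}\}$, and has $\int L\,\dd\nu\to\Pi(L)$ as
$\eta\to0$. Its marginal on $\Omega$ is $\rho\,\dd t\,\dd m$, where
\[
\frac{\eta}{t_+-t_-}\le\rho\le\frac1{2c_0\eta}+\frac{\eta}{t_+-t_-}.
\]
The upper bound comes from the average over $\theta$. Let $\bar y(t,x)$ be the
conditional mean of $y$ under $\nu$. By convexity,
$k(t,x,\bar y)\le e^{-\eta}$.

\smallskip\noindent\emph{Step 3: a foliation from the measure.}
Define $\varphi(t,x)=\int_{t_-}^t\rho(t',x)\,\dd t'$, so that
$\varphi(t_+,\cdot)=1$ almost everywhere. Take $b=0$ in \eqref{eq:mu} for $\nu$,
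and integrate by parts in $t$. The boundary term vanishes because
$\int\dv X\,\dd m=0$, and we obtain
\[
\int_\Omega\big(-\varphi\,\dv\partial_tX+\rho\,\bar y\cdot\partial_tX\big)
\,\dd t\,\dd m=0 .
\]
As $\partial_tX$ is an arbitrary test field,
$\dd\varphi=\rho\,(\dd t-\bar y)$ in the sense of distributions. Thus $\varphi$
has a Lipschitz representative, with $\partial_t\varphi$ bounded away from zero.

The map $(t,x)\mapsto(\varphi,x)$ is therefore bi-Lipschitz from $\Omega$ onto
$[0,1]\times D$. Write its inverse as $(r,x)\mapsto(f_r(x),x)$. Then
$\dd f_r=\bar y$ almost everywhere, and $\rho\,\dd t\,\dd m=\dd r\,\dd m$.
Jensen's inequality gives
\[
\int L\,\dd\nu\le\int_\Omega\hat L(t,x,\bar y)\,\rho\,\dd t\,\dd m
=\int_0^1\hat I[f_r]\,\dd r .
\]
Lemma~\ref{lem:approx} applies to $f_r$ for almost every $r\in(0,1)$, so the
right-hand side is at most $\sup I$. Letting $\eta\to0$ proves the theorem for
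class (a).

\smallskip\noindent\emph{Step 4: slices through an event.}
For $M>0$, let $I_M$ be the functional with integrand $L_M=L-M\dist(z,F)$, the
distance being that of $\dd t^2+h$. A current that dominates the corresponding
$w_M$ on $\Omega$ dominates $w$ on $F$. By case (a), the right-hand side of
\eqref{eq:dual} is thus at most the supremum of $I_M$ over all slices.

Choose slices $f_M$ that attain this supremum to within $1/M$. Comparison with
the slice $t=t_e$ gives $\int\dist((f_M,x),F)\,\dd m=O(1/M)$. The $f_M$ are
uniformly Lipschitz, and the graph of every uniform limit lies in $F$. Hence
$f_M(x_e)\to t_e$.

Now use \eqref{eq:psi} with $t_*=t_e$, and with $\eta_M\to0$ so slowly that
$|f_M(x_e)-t_e|/\eta_M\to0$. For large $M$, an allowed value of $\theta$ gives
$\psi(f_M(x_e))=t_e$. By \eqref{eq:margin}, $\psi\circ f_M$ is a slice through
$e$. Finally, uniform continuity of $L$ gives
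$I_M[f_M]\le I[f_M]=I[\psi\circ f_M]+o(1)$. This proves the theorem for class
(b).
\end{proof}

\noindent{\bf Remark:} Applying \eqref{eq:dual} to $\pm w$ gives
\[
\sup I-\inf I=\inf\{\,q(\bm C_+-\bm C_-):\
C_-^\mu\xi_\mu\le w\le C_+^\mu\xi_\mu\text{ over }F\,\},
\]
with $\bm C_\pm$ conserved. This is the quantitative form of the criterion of
\cite{MH}: the slicing ambiguity equals the smallest gap in charge between two
conserved currents that enclose the integrand.

\subsection{Application to averages}

Define
\[
\mathsf M(S)=\inf\{\lambda:\ \text{a conserved $\bm C$ with $q(\bm C)\le0$
dominates $(S-\lambda)V^\mu\xi_\mu$ on $F$}\},
\]
and $\mathsf m(S)=-\mathsf M(-S)$. These numbers are defined through pointwise
inequalities that are linear in $(\lambda,\bm C)$, with no optimization over
slices.

\begin{corollary}\label{cor:av}
In either class, $\sup_f\av S=\mathsf M(S)$ and $\inf_f\av S=\mathsf m(S)$.
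\end{corollary}

\begin{proof}
If such a current exists, then $I(S-\lambda)\le0$ on every slice of the class,
so $\av S\le\lambda$. Conversely, let $\lambda>\sup\av S$. Since $I(1)$ is
bounded below, $\sup I(S-\lambda)<0$. Theorem~\ref{thm:main} then provides a
dominating current of negative charge.
\end{proof}

Applied to linear combinations of $S_1,\dots,S_N$, the corollary gives the
support function of the joint range of $(\av{S_1},\dots,\av{S_N})$. It thus
determines the closed convex hull of that range.

\subsection{Stable window functions}

Call $I$ \emph{stable} if $I[f_i]\to I[f]$ whenever slices $f_i$ converge
uniformly to a slice $f$.

\begin{corollary}\label{cor:stable}
The functional $I$ is stable if and only if $w=J^\mu(z)\xi_\mu$ for a continuous
vector field $\bm J$. In particular, the volume $I(1)$ is stable only for a
measure that arises from a slice-independent vector $\bm V$.
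\end{corollary}

\begin{proof}
If $L$ is affine in $y$, stability holds because the bounded slopes $\dd f_i$
converge weakly to $\dd f$. Conversely, suppose that $I$ is stable, and let
$\check L$ be the greatest convex function of $y$ below $L$. Apply
Lemma~\ref{lem:approx} to $\pm L$ on each reference slice. This gives
$\int(\hat L-\check L)(t,x,0)\,\dd m\le0$ for $t_-<t<t_+$. Now $\hat L-\check L$
is non-negative, and continuous where $k<1$, so it vanishes at $y=0$. A
non-negative concave function on $K(z)$ that vanishes at an interior point
vanishes identically. Hence $L$ is both concave and convex in $y$, that is,
affine. Continuity extends this to $t=t_\pm$.
\end{proof}

The flux windows that \cite{HMB} added to the Riemannian one are therefore the
only stable members of the whole class \eqref{eq:I}.

\section{The averaged Einstein equations}
\label{sec:Einstein}

\subsection{Local variables and relations}

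Let $\bm u$ be the fluid velocity, with expansion $\Theta$, shear scalar
$\sigma$ and vorticity scalar $\omega$. A dot denotes $u^\mu\nabla_\mu$. Let
$\epsilon$ and $p$ be the energy density and pressure in the frame of $\bm u$,
and $\CR$ the effective scalar $3$-curvature of its rest frames as defined in
\cite{HMB}. We assume that $\bm V$ is smooth in $(z,\bm n)$, and that $v<1$ if
it depends on $\bm n$.

Each slice extends to a local foliation on taking $A$ to be the proper time
along $\bm u$ measured from that slice. Then $\dot A=1$. Put
\[
\Gamma=V^\mu\nabla_\mu A,\qquad\vartheta=\Theta+\dot\Gamma/\Gamma,\qquad
\Xi=\tfrac23\Theta^2-2\sigma^2+2\omega^2 .
\]
With $a\propto I(1)^{1/3}$, a prime for $\partial/\partial A_0$, and
$H=a'/a=\av\vartheta/3$, the equations of \cite[section 4.3.1]{HMB} read
\begin{align}
3H^2&=8\pi G\av\epsilon+\Lambda-\tfrac12\av\CR-\tfrac12\CQ,\label{eq:F1}\\
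3a''/a&=-4\pi G\av{\epsilon+3p}+\Lambda+\CQ+\CP .\label{eq:F2}
\end{align}
The kinematical and dynamical backreaction terms are
\[
\CQ=\av\Xi-\tfrac23\av\vartheta^2,\qquad\CP=\av P,\qquad
P=\nabla_\mu\dot u^\mu+2\Theta\,\dot\Gamma/\Gamma+\ddot\Gamma/\Gamma .
\]

The scalars $\dot\Gamma$ and $\ddot\Gamma$ appear to involve higher derivatives
of $A$. However, $\dot A=1$ implies $\mathcal L_{\bm u}\dd A=0$. The covector
$\dd A$ along a flow line is thus fixed by its value on the slice. It follows
that $\Gamma$, $\dot\Gamma$ and $\ddot\Gamma$, evaluated on the slice, are smooth
functions of the event and the normal alone. Every average in
\eqref{eq:F1}--\eqref{eq:F2} is therefore covered by Corollary~\ref{cor:av},
also for the Riemannian measure.

\subsection{Exact ranges of the averaged terms}

\begin{theorem}\label{thm:Einstein}
In either class of slices, the infimum and the supremum of $H$, $\av\epsilon$,
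$\av{\epsilon+3p}$, $\av\CR$ and $\CP$ are $\mathsf m(S)$ and $\mathsf M(S)$,
with $S=\vartheta/3$, $\epsilon$, $\epsilon+3p$, $\CR$ and $P$ respectively.
Moreover, with
$\Xi_\lambda=\Xi-\frac43\lambda\vartheta+\frac23\lambda^2$,
\begin{align}
\inf_f\CQ&=\inf_{\lambda\in\mathbb R}\mathsf m(\Xi_\lambda),\label{eq:infQ}\\
\inf_f\,3a''/a&=\Lambda+\inf_{\lambda\in\mathbb R}
\mathsf m\big(\Xi_\lambda+P-4\pi G(\epsilon+3p)\big).\label{eq:infa}
\end{align}
\end{theorem}

\begin{proof}
The first statement is Corollary~\ref{cor:av}. On each slice,
$\av{\Xi_\lambda}=\CQ+\frac23(\lambda-\av\vartheta)^2$, so
$\CQ=\min_\lambda\av{\Xi_\lambda}$. Exchanging the infima over $f$ and $\lambda$
gives \eqref{eq:infQ}, and \eqref{eq:infa} follows in the same way from
\eqref{eq:F2}.
\end{proof}

In particular, $a''\ge0$ on \emph{every} slice of the class if and only if the
right-hand side of \eqref{eq:infa} is non-negative. The same argument decides
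any inequality $\av S\ge cH^2$ with $c\ge0$, such as a lower bound on the matter
density parameter. For the supremum of $\CQ$ it gives only
$\sup\CQ\le\inf_\lambda\mathsf M(\Xi_\lambda)$.

\medskip\noindent{\bf Remark:} For $\bm V=\bm u$ the condition $\dot A=1$ can be
dropped. With $\alpha=1/\dot A$, the equations of \cite{HMB} involve the averages
of $\alpha\Theta$, of $\alpha^2$ times slice-independent scalars, and of
$\alpha\dot\alpha\Theta$. Let $(\alpha,\dot\alpha)$ range over a compact
rectangle with $\alpha>0$. Any smooth values on a slice are realized, by
extending $\alpha$ along the flow and integrating $\dd A=\dd\tau/\alpha$ on each
flow line. A pointwise optimum is approached by piecewise constant choices, and
these can be smoothed within the rectangle. The formulas of
Theorem~\ref{thm:Einstein} thus hold over all such foliations, once each
argument of $\mathsf M$ (or $\mathsf m$) is written with its factors of $\alpha$
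and replaced by its pointwise maximum (or minimum) over the rectangle. No
geodesic condition is needed.

\subsection{Examples of applications}

\subsubsection{Small tilts}

Slices that differ by a mere time shift have different averages even in a
homogeneous model. To remove this effect we compare slices at the same reading
of a clock. Let $I_0,\dots,I_N$ be functionals \eqref{eq:I} whose integrands are
fixed and smooth near $y=0$. Suppose that the value $\bar L_0(t)$ of $I_0$ on
the reference slices has $\dd\bar L_0/\dd t>0$ on $[t_-,t_+]$. The volume of an
expanding domain is such a clock. Let $\Phi$ be a smooth function of
$I_0,\dots,I_N$, for example any term of \eqref{eq:F1}--\eqref{eq:F2}.

Take $\bm U$ to be the reference normal, and fix $t_0\in(t_-,t_+)$. Choose for
$h$ the optical metric of the slice $t=t_0$, that is, its induced metric divided
by the squared lapse. The first variations at this slice are
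\[
\delta I_a(g)=\int_D(g\,\partial_tL_a+\dd g\cdot\partial_yL_a)\,\dd m,\qquad
\delta\Phi=\sum_a\frac{\partial\Phi}{\partial I_a}\,\delta I_a .
\]
Define
\[
\chi=\delta\Phi-\frac{\delta\Phi(1)}{\delta I_0(1)}\,\delta I_0,\qquad
\|\chi\|=\sup\{\chi(g):\ g\in C^\infty(D),\ |\dd g|_h\le1\}.
\]
After an integration by parts, $\chi$ is a signed measure on $D$ of total mass
zero. By the Kantorovich--Rubinstein theorem \cite{Villani}, $\|\chi\|$ is the
least cost, mass times $h$-distance, of moving its positive part onto its
negative part.

\begin{theorem}\label{thm:small}
Let $\Phi_0$ be the value of $\Phi$ on $t=t_0$. Over the slices with
$I_0[f]=\bar L_0(t_0)$, as $v\to0$,
\[
\sup\Phi=\Phi_0+v\|\chi\|+O(v^2),\qquad\inf\Phi=\Phi_0-v\|\chi\|+O(v^2).
\]
\end{theorem}

\begin{proof}
In terms of the lapse $N$, shift $N^i$ and induced metric $\gamma_t$ of the
reference foliation, the slice condition is
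\begin{equation}\label{eq:tilt}
N\,|\dd f|_{\gamma_t}<v\,(1+N^i\partial_if)\qquad\text{at }t=f(x).
\end{equation}
Thus $\dd f$ and the oscillation of $f$ are $O(v)$, and
$I_0[f]=\bar L_0(f(x_1))+O(v)$ for any fixed $x_1\in D$. The clock condition
then shows that $g=f-t_0$ is $O(v)$ in $C^1$. Taylor expansion gives
$\delta I_0(g)=O(v^2)$, and hence
\begin{equation}\label{eq:taylor}
\Phi-\Phi_0=\chi(g)+O(v^2).
\end{equation}
By \eqref{eq:tilt}, $|\dd g|_h\le v+O(v^2)$, so
$|\Phi-\Phi_0|\le v\|\chi\|+O(v^2)$.

Conversely, take a smooth $g_1$ with $|\dd g_1|_h\le1$ and $g_1(x_1)=0$, and
take $0\le v'\le v$. Put $f=t_0+c+v'g_1$. Then $I_0[f]=\bar L_0(t_0+c)+O(v)$, so
by the intermediate value theorem some $c=O(v)$ meets the clock condition. These
estimates are uniform in $g_1$ and $v'$. For $v'=v-c_1v^2$ with a sufficiently
large constant $c_1$, condition \eqref{eq:tilt} holds. Since $\chi(1)=0$,
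equation \eqref{eq:taylor} gives $\Phi-\Phi_0=v\chi(g_1)+O(v^2)$. Optimizing
over $\pm g_1$ completes the proof.
\end{proof}

\subsubsection{Lagrangian window function}

For Lagrangian or mass-weighted integrals of a smooth slice-independent scalar
there is also an estimate with explicit constants and no small parameter. Here
$L=s(t,x)$, and $h$ is again arbitrary. Write $\bar s(t)=\int s\,\dd m$ for the
history in the reference foliation, and $\tilde s=s-\bar s$ for the fluctuation.
Let $\lambda_1$ be the largest constant in the Poincar\'e inequality
$\lambda_1\operatorname{Var}f\le\int|\dd f|_h^2\,\dd m$, the variance being
taken with respect to $m$.

\begin{theorem}\label{thm:homog}
Let $f$ be a slice with $|\dd f|_h\le\kappa$ and mean time
$\bar f=\int f\,\dd m$. Then
\begin{equation}\label{eq:homog}
\big|I[f]-\bar s(\bar f)\big|\le E+
\frac{\kappa^2}{2\lambda_1}\max_t\Big|\frac{\dd^2\bar s}{\dd t^2}\Big| ,
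\end{equation}
where $E$ may be taken to be either of the following.
\begin{itemize}
\item[(i)] $E=\kappa\int\max_t|Y|_h\,\dd m$, for any smooth field $Y(t,x)$
tangent to $\partial D$ with $\dv Y=\partial_t\tilde s$.
\item[(ii)] $E=\Delta+\kappa\,l\int\max_t|\partial_t\tilde s|\,\dd m$, if $D$ is
partitioned into finitely many cells of diameter at most $l$, on each of which
the $m$-mean of $\tilde s(t,\cdot)$ has modulus at most $\Delta$ for all $t$.
\end{itemize}
\end{theorem}

\begin{proof}
Split $I[f]=\int\bar s(f)\,\dd m+\int\tilde s(f,x)\,\dd m$. Expand $\bar s$
about $\bar f$. The linear term integrates to zero, and the Poincar\'e
inequality bounds the remainder by the last term of \eqref{eq:homog}.

For (i), solve a Neumann problem to find $X_0$ tangent to $\partial D$ with
$\dv X_0=\tilde s(t_-,\cdot)$. Put $X=X_0+\int_{t_-}^tY\,\dd t'$, so that
$\dv X=\tilde s$. The divergence theorem for $x\mapsto X(f(x),x)$ gives
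\[
\int_D\tilde s(f,x)\,\dd m=-\int_D\dd f\cdot Y(f,x)\,\dd m ,
\]
and the modulus of this is at most $E$.

For (ii), replace $f$ on each cell by its value at one point of that cell. The
resulting integral has modulus at most $\Delta$. The error in the integrand is
at most $\kappa\,l\max_t|\partial_t\tilde s|$.
\end{proof}

\noindent{\bf Remark:} Consider the volume of a domain of size $R$ in a
near-Friedmann model, with $\kappa\sim v$. An estimate through the time
separation of the slices gives a relative change of order $vHR$. At equal mean
time, \eqref{eq:homog} gives instead the order
\[
\Delta/\bar s+vHl+(vHR)^2 .
\]
The first two terms concern the homogeneity scale $l$ only. For $\bm V=\bm u$,
all terms of \eqref{eq:F1}--\eqref{eq:F2} are rational functions of integrals
to which Theorem~\ref{thm:homog} applies.

\subsubsection{An exact dust solution}

On a $3$-torus, consider the Szekeres metric \cite{Szekeres}
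\[
\dd s^2=-\dd t^2+t^{4/3}\big[\dd x_1^2+\dd x_2^2+(1+B/t)^2\,\dd x_3^2\big],
\qquad B=B_0\cos(k_0x_3),
\]
with $0\le B_0<t_-$ and a whole number of periods of $B$. It describes dust of
density $\epsilon=[6\pi G\,t(t+B)]^{-1}$, with $\Lambda=0$. Take
$\bm V=\bm U=\bm u=\partial_t$, and let $m$ be the normalized coordinate
measure. The volume density is proportional to $t(t+B)$, and
\[
\Theta=\frac{2t+B}{t(t+B)},\qquad\Xi=\frac{8}{3t(t+B)} .
\]
Up to a common constant factor, every slice therefore has
$I(1)=\int(f^2+Bf)\,\dd m$, $I(\Theta)=2\bar f$ and $I(\Xi)=8/3$. Hence, exactly,
\begin{equation}\label{eq:example}
\frac{\CQ}{6H^2}=\frac{I(1)}{\bar f^{\,2}}-1
=\frac{\operatorname{Var}f+\int Bf\,\dd m}{\bar f^{\,2}} .
\end{equation}

Use $\bar f=t_0$ as the clock and $\Phi=\CQ/(6H^2)$, so that
$\chi=t_0^{-2}B\,m$. The condition $|\dd g|_h\le1$ implies
$|\partial_3g|\le a_3$, where $a_3=t_0^{2/3}(1+B/t_0)$. Integration by parts
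gives
\[
\int Bg\,\dd m\le\frac{B_0}{k_0}\int|\sin k_0x_3|\,a_3\,\dd m
=\frac{2B_0t_0^{2/3}}{\pi k_0}.
\]
Equality is approached by smoothing the periodic function with
$\partial_3g=-a_3\operatorname{sgn}\sin k_0x_3$. Let $l=2\pi t_0^{2/3}/k_0$ be
the proper wavelength and $H_0=2/(3t_0)$. Theorem~\ref{thm:small} yields
\[
\sup\frac{\CQ}{6H^2}=\frac{3}{2\pi^2}\,\frac{B_0}{t_0}\,vH_0l+O(v^2),
\]
and the opposite leading term for the infimum. This coefficient does not depend
on the size of the torus. For the volume $I(1)$, the same calculation shows that
term (i) of Theorem~\ref{thm:homog}, with $Y=(B_0/k_0)\sin(k_0x_3)\,\partial_3$,
is attained at leading order.

Now let $B_0=0$, and let the torus be a cube of proper side $R$ at time $t_0$.
Smoothed triangular waves of period $R$, with slope approaching $v$ to leading
order, give $\operatorname{Var}f=(1+o(1))\,v^2R^2/48$ as $v\to0$. For the
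volume, the last term of \eqref{eq:homog} is $(1+o(1))\,v^2R^2/(4\pi^2)$. That
term is therefore also necessary, and here exceeds the realized change by only
the factor $12/\pi^2$.

\section{Conclusion}
\label{sec:concl}

Covariance makes an average a property of a slice. We have determined the
extreme values that it takes as the slice varies, in terms of the conserved
currents of the space-time. The formula holds for every volume measure built
from the event and the normal, and for any bound on the tilt up to the speed of
light. It turns the averaged Einstein equations of \cite{HMB} into optimal
statements valid for whole classes of slicings. It also shows that the flux
windows are the only stable ones among these measures.

For small tilts, the sharp coefficient of the slicing dependence is a transport
cost. For Lagrangian integrals at equal mean time, the domain size contributes
only quadratically once fluctuations cancel on a smaller scale.

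Three limitations remain. First, the global formula determines the convex hull
of the joint range of several averages, rather than the range itself. The
supremum of $\CQ$ is consequently determined here only to first order in the
tilt. Second, general lapses are covered only for the Lagrangian measure; for
other measures the foliation is continued by proper time. Third, integrands that
contain the extrinsic curvature of the slice lie outside the class
\eqref{eq:I}.

\appendix
\section{Approximation by smooth slices}

We prove Lemma~\ref{lem:approx}. The oscillation argument is the standard one
for scalar variational problems \cite{Dacorogna}. We give it in full in order to
check that it respects the causal constraint.

\paragraph{Continuity of the envelope.}
Locally in $z$, the ellipsoid $K(z)$ is the image of the unit ball under an
affine isomorphism that is continuous in $z$. This turns $L$ into a family of
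functions on the ball, continuous in the uniform norm. Taking concave envelopes
does not increase uniform distances, and a bounded concave function is
continuous in the open ball. Thus $\hat L$ is bounded, and jointly continuous on
$\{k<1\}$.

\paragraph{Smoothing.}
Mollify $f$ at scale $\delta$ in finitely many charts, using a kernel supported
on the inner side in boundary charts. Combine the results with a partition of
unity. The functions $f_\delta$ so obtained converge uniformly to $f$, and
$\dd f_\delta\to\dd f$ boundedly and almost everywhere. Up to an error
$O(\delta)$, the slope $\dd f_\delta(x)$ is a convex average of values of
$\dd f$ at points within $O(\delta)$ of $x$. Convexity and continuity of $k$
give
\[
\sup k(f_\delta,x,\dd f_\delta)\le\operatorname{ess\,sup}k(f,x,\dd f)+o(1)<1 .
\]
By dominated convergence, $\hat I[f_\delta]\to\hat I[f]$. We may therefore
assume that $f$ is a slice.

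\paragraph{Oscillations with frozen coefficients.}
Fix an interior point $x_0$ and a chart around it. Put
$L_*(y)=L(f(x_0),x_0,y)$, and let $K_*$ be the interior of $K(f(x_0),x_0)$. For
$y\in K_*$, let $L^\sharp(y)$ be the supremum of the mean of $L_*(y+\dd\zeta)$
over the unit ball $\mathbb B\subset\mathbb R^3$. The supremum is over
$\zeta\in C_c^\infty(\mathbb B)$ with $y+\dd\zeta\in K_*$ everywhere. The same
mean can be approached on any bounded open set, by almost filling it with
finitely many disjoint balls and using rescaled copies of $\zeta$.

We claim that $L^\sharp$ is concave. Let $y=\lambda y_1+(1-\lambda)y_2$, with
distinct $y_1,y_2\in K_*$ and $0<\lambda<1$. Choose a smooth periodic function
$\phi$ with $-\lambda\le\phi'\le1-\lambda$. Require $\phi'=1-\lambda$ on almost
a fraction $\lambda$ of each period, and $\phi'=-\lambda$ on almost all of the
rest. Let $\zeta_0\in C_c^\infty(\mathbb B)$ take values in $[0,1]$ and equal
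$1$ on almost all of $\mathbb B$, and put
\[
\zeta(x)=n^{-1}\zeta_0(x)\,\phi\big(n\,(y_1-y_2)\cdot x\big).
\]
For large $n$, the slope $y+\dd\zeta$ lies within $O(1/n)$ of the segment
$[y_1,y_2]$, and hence in $K_*$. It equals $y_1$ and $y_2$ on open sets that
fill almost the fractions $\lambda$ and $1-\lambda$ of $\mathbb B$. Adding
nearly optimal perturbations inside these two sets gives
$L^\sharp(y)\ge\lambda L^\sharp(y_1)+(1-\lambda)L^\sharp(y_2)$, as claimed.

Since $L^\sharp\ge L_*$, concavity shows that $L^\sharp(y)$ is at least every
convex combination of values of $L_*$ at points of $K_*$ with barycentre $y$.
Points of the closed ellipsoid can be moved slightly towards $y$ without
changing the barycentre. By continuity of $L_*$, it follows that
$L^\sharp\ge\hat L(f(x_0),x_0,\cdot)$ on $K_*$.

\paragraph{Assembly.}
Fix $\eta>0$. At $y=\dd f(x_0)$, choose $\zeta$ with mean at least
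$\hat L(f(x_0),x_0,y)-\eta/2$. For all sufficiently small $r$, the function
$f+r\zeta((x-x_0)/r)$ is a slice within $\eta$ of $f$. By continuity, its
contribution to $I$ from the coordinate ball $B_r(x_0)$ is at least
\[
\int_{B_r(x_0)}\big(\hat L(f,x,\dd f)-\eta\big)\,\dd m .
\]
Cover $D$, up to a null set, by finitely many disjoint open coordinate patches.
Vitali's covering theorem provides finitely many disjoint balls of the above
kind whose complement has measure less than $\eta$. Modifying $f$ in all of them
gives a slice $f_\eta$ with $|f_\eta-f|\le\eta$ and
\[
I[f_\eta]\ge\hat I[f]-\eta\,(1+2\max|L|).
\]
Letting $\eta\to0$ proves the lemma. \qed

\end{document}
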